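\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\mathcal{D}}

\title{N$^3$LO top-quark differential cross sections\\ with one parton near threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I derive N$^3$LO corrections to differential cross sections for top-antitop
production when only one incoming parton is near threshold, while the other may
radiate any fraction of its energy. I show that the cross section factorizes
through NNLO into hard, soft, and beam functions, and that Glauber exchange
changes no N$^3$LO plus distribution away from the soft endpoint. This
determines the N$^3$LO plus distributions in every partonic channel, with full
color and exact dependence on the second momentum fraction, except for one
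coefficient at the soft endpoint. In the $qg$, $gq$, and $qq'$ channels, which
are absent from soft-gluon approximations, the result is complete and does not
need the three-loop soft anomalous dimension. I also give the corresponding
contributions to the forward-backward asymmetry.
\end{abstract}

\section{Introduction}

Differential distributions in $t\bar t$ production are known exactly through
NNLO \cite{NNLO}. At N$^3$LO they are estimated from threshold expansions.
Kidonakis expanded NNLL soft-gluon resummation to obtain approximate N$^3$LO
results for the total cross section, the top-quark $p_T$ and rapidity
distributions, and the forward-backward asymmetry \cite{NK15,NK14}; see
\cite{KGT} for an update. Those corrections consist of the distributions
$[\ln^k(s_4/m_t^2)/s_4]_+$ with $k\le5$, where $s_4$ vanishes at partonic
threshold. Since then the two-loop soft function \cite{WXYZ,LM} and several
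parts of the three-loop soft anomalous dimension \cite{threeloop} have been
calculated. Threshold corrections built from these ingredients describe the
region where all radiation is soft. They contain no hard emission, and they
exist only in the $q\bar q$ and $gg$ channels.

Let $z_a$ and $z_b$ be the fractions of light-cone momentum that the two
incoming partons pass to the $t\bar t$ pair. The soft region is the corner
$z_a=z_b=1$ of the unit square. Here we calculate along the entire edge
$z_a\to1$, with $z_b$ arbitrary. This is the relevant limit when only one
hadronic momentum fraction is large. For example, a 1 TeV pair at rapidity 2.3
at the 13 TeV LHC has $x_a\approx0.77$ but $x_b\approx0.008$.

For color-singlet production this limit was factorized by Lustermans, Michel,
and Tackmann \cite{LMT}, whose approach we follow; see also \cite{DMV,DFRT}.
They remarked that heavy particles could be treated by the same methods. Colored
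final states, however, bring two new problems. Wide-angle soft radiation no
longer cancels. More seriously, space-like collinear splittings depend on the
colors of the other partons \cite{CdFR,FSS}, and Glauber exchange spoils the
usual beam-function factorization beyond two loops \cite{BHNS}. The
factorization-violating terms cancel in the two-loop squared splitting
amplitudes for massless partons \cite{BFY}. An N$^3$LO calculation for top
quarks must also control massive partons, multiple emissions, and terms of
higher order in the dimensional regulator.

We solve both problems and obtain the N$^3$LO coefficients of
\begin{equation}
\D_k=\left[\frac{\ln^k(1-z_a)}{1-z_a}\right]_+ ,\qquad k=0,\dots,5,
\end{equation}
as exact distributions in $z_b$. The only undetermined term is
$\D_0\,\delta(1-z_b)$ in the $q\bar q$ and $gg$ channels. To my knowledge, no
N$^3$LO term of the differential cross section was previously known in the other
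channels. We use pair variables rather than $s_4$, we do not determine the
N$^3$LO coefficient of $\delta(1-z_a)$, and we give no numerical predictions.

Section 2 states and derives the factorization formula. Section 3 gives the
N$^3$LO corrections and their contribution to the forward-backward asymmetry.

\section{$t\bar t$ production near a one-sided threshold}

\subsection{Kinematics and factorization formula}

Let $P_a$ and $P_b$ be the hadron momenta, with $P_a$ in the direction of
positive rapidity. Let $p_3$ and $p_4$ be the momenta of the top and the
antitop, of mass $m$, and set $Q=p_3+p_4$. We define
\begin{equation}
x_a=\frac{Q\cdot P_b}{P_a\cdot P_b},\quad
x_b=\frac{Q\cdot P_a}{P_a\cdot P_b},\quad
p_{a,b}=x_{a,b}P_{a,b},\quad s=2p_a\cdot p_b=Q^2+Q_T^2 .
\end{equation}
With $\Delta y=y_t-y_{\bar t}$, the cross section is
\begin{equation}
\frac{d\sigma}{dx_a\,dx_b\,d\Delta y}=\sum_{a,b}\int\frac{dz_a}{z_a}
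\frac{dz_b}{z_b}\,f_a\Big(\frac{x_a}{z_a}\Big)f_b\Big(\frac{x_b}{z_b}\Big)\,
C_{ab}(z_a,z_b).
\end{equation}
The variables $s$ and $\Delta y$ specify a Born configuration, with
\begin{equation}
m_T^2=m^2+p_T^2=\frac{s}{4\cosh^2(\Delta y/2)},\qquad
\eta=\ln\frac{m_T^2}{m^2},\qquad \cosh\chi=\frac{s}{2m^2}-1 .
\end{equation}
We hold it fixed, with $p_T>0$. The recoil $Q_T$ vanishes as $z_a\to1$, so at
leading power $\Delta y$ can be traded for the top-quark $p_T$ or rapidity with
the Born Jacobian. We write $\bar a$ for the Born partner of $a$, so that
$\bar g=g$, and $\sigma_B$ for the Born cross section $d\hat\sigma/d\Delta y$ of
$a\bar a\to t\bar t$.

We take moments $\tilde C_{ab}=\int_0^1dz_a\,z_a^{N-1}C_{ab}$ and set
\begin{equation}
L=\ln(Ne^{\gamma_E}),\qquad \ell=L+\ln\frac{\mu}{\sqrt s},\qquad
a_s=\frac{\alpha_s(\mu)}{\pi}.
\end{equation}
The top quark is decoupled from $\alpha_s$, and
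$da_s/d\ln\mu^2=-\beta=-b_0a_s^2-b_1a_s^3-\dots$ with $b_0=(11C_A-2n_f)/12$.
Final results are quoted at $\mu^2=s$.

The total radiated momentum $K$ obeys $2K\cdot p_b=s(1/z_a-1)$. At large $N$ the
weight $z_a^{N-1}$ therefore becomes $e^{-n\cdot K}$, where $n=2Np_b/s$ is
\emph{light-like}. Three functions enter the result.
\begin{itemize}
\item The hard color matrix $H=H_0+a_sH_1+a_s^2H_2+\dots$ is the square of the
$\overline{\rm MS}$-subtracted amplitude for $a\bar a\to t\bar t$, known through
two loops \cite{AFNPY,hard}. We normalize $\tr H_0=\sigma_B$ and write
$\langle O\rangle=\tr[H_0O]/\sigma_B$.
\item The soft color matrix $S(\ell)$ is the squared matrix element of the four
Born Wilson lines, summed over final states with weight $e^{-n\cdot K}$.
\item The function
$\tilde I_{\bar ab}(L,z_b)=\int dt\,e^{-Nt/s}\,\mathcal I_{\bar ab}(t,z_b)$ is
the Laplace transform of the matching coefficient of the virtuality-dependent
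beam function \cite{beam1,beam2}.
\end{itemize}
Our main result is that, up to terms suppressed by a power of $N$,
\begin{equation}
\boxed{\;\tilde C_{ab}=\tr\big[H\,S(L)\big]\,\tilde I_{\bar ab}(L,z_b)
+a_s^3\sigma_B\Big[\rho\,L\,\delta_{\bar ab}\,\delta(1-z_b)+r_{ab}(z_b)\Big]
+O(a_s^4)\;}
\label{main}
\end{equation}
where $\rho$ and $r_{ab}$ do not depend on $N$. In momentum space, $r_{ab}$
multiplies $\delta(1-z_a)$ and $\rho$ multiplies $\D_0\,\delta(1-z_b)$. The
product gives every other singular term through N$^3$LO.

\subsection{Derivation through N$^3$LO}

We use the standard tools of threshold calculations: expansion by regions
\cite{BS} in $d=4-2\ep$ dimensions, the known structure of infrared poles
\cite{BN}, and mass factorization \cite{CSS}. As usual, the completeness of the
list of regions rests on power counting. We do not assume that collinear
splittings factorize strictly.

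\paragraph{Regions.}
Set $\lambda^2=1/N$. Each emitted parton has $k\cdot p_b\ge0$, and the sum of
these products is $O(\lambda^2s)$. An emitted parton is thus either collinear to
$b$, with $k_T\sim\lambda\sqrt s$, or ultrasoft, with all components of order
$\lambda^2\sqrt s$. Loop momenta can also be hard. The mass $m$ is a hard scale,
so no region is collinear to the top quarks. Space-like splittings also involve
virtual Glauber and soft momenta with $k_T\sim\lambda\sqrt s$ \cite{regions}. We
count these as collinear.

Consider a contribution in which $h$ powers of $a_s$ are hard, $c$ are
collinear, and $u$ are ultrasoft. Each emitted parton and each loop counts as
one power. Its dependence on $N$ is
\begin{equation}
N^{(c+2u)\ep}. \label{scaling}
\end{equation}
Collinear loops are scaleless unless a collinear parton is emitted, and
ultrasoft loops are scaleless unless an ultrasoft parton is emitted.

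At leading power one parton from each beam enters the hard process. Parton $a$
keeps its flavor, because soft quark emission is power suppressed. The
measurement does not depend on the azimuth of the collinear radiation, so spin
correlations average out.

A collinear gluon of momentum $l$ couples to $j\in\{a,3,4\}$ through the eikonal
factor $\T_j\,p_a^\mu/(p_a\cdot l\pm i0)$. The mass and direction of $j$ drop
out, and only the sign of $i0$ records whether $j$ is incoming or outgoing.
Likewise, an ultrasoft gluon sees $b$ and the collinear partons as parallel
Wilson lines that differ only in this sign. If the signs were equal, color
conservation would merge each set into a single line. The bare cross section
would then be the product of bare functions
\begin{equation}
\tr[\hat H\hat S]\,\hat I_{\bar ab}. \label{bare}
\end{equation}
The signs are irrelevant for tree-level emission, and the terms with $c=0$ equal
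$\tr[\hat H\hat S]\,\delta_{\bar ab}\,\delta(1-z_b)$ by definition. A deviation
from Eq.~(\ref{bare}) therefore requires a collinear emission together with a
loop that is not hard. Table~\ref{tab1} lists all such cases with $h+c+u\le3$.

\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|l|c}
case & $(c,u)$ & $h$ & emissions and non-hard loops & scaling\\ \hline
A & $(2,0)$ & $0,1$ & collinear parton, collinear loop & $N^{2\ep}$\\
B & $(2,1)$ & $0$ & collinear parton, ultrasoft gluon, collinear loop & $N^{4\ep}$\\
C & $(1,2)$ & $0$ & collinear parton, ultrasoft gluon, ultrasoft loop & $N^{5\ep}$\\
D & $(3,0)$ & $0$ & collinear partons and collinear loops & $N^{3\ep}$
\end{tabular}
\caption{Contributions through N$^3$LO that could violate Eq.~(\ref{bare}).}
\label{tab1}
\end{table}

\paragraph{Cases A, B, and C.}
Let $k$ be the emitted collinear parton. To all orders in $\ep$, the one-loop
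space-like splitting matrix is a strictly factorized matrix plus
\begin{equation}
i\,\varphi(\ep,z_b)\,D\,\mathrm{Sp}^{(0)},\qquad
D=\T_k\cdot(\T_3+\T_4-\T_a), \label{phase}
\end{equation}
where $\varphi$ is real and $\mathrm{Sp}^{(0)}$ is the tree-level splitting
matrix \cite{CdFR}. This also holds for massive $3$ and $4$, since the collinear
integrand does not depend on their mass.

In case A, Eq.~(\ref{phase}) and its conjugate contribute
$\mathrm{Sp}^{(0)\dagger}(i\varphi D-i\varphi D^\dagger)\,\mathrm{Sp}^{(0)}=0$.
This is an operator identity, so it holds for any hard amplitude.

For cases B and C we use the reality of Born color factors, as in \cite{FSS}.
The matrix $H_0$ is real in a basis of strings of fundamental generators; see
Eq.~(\ref{Rmat}) below. Every $\T_i$ and every $if^{abc}$ can be written in
terms of such strings with real coefficients. By the Fierz identity, all the
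resulting color sums are real.

In case B the ultrasoft gluon decouples from the collinear fields \cite{BPS} and
supplies its tree-level eikonal current. The interference of Eq.~(\ref{phase})
with the tree amplitude is then $i\varphi$ times a real eikonal factor, a
spin-summed modulus squared, and a real color sum. It cancels against its
complex conjugate.

In case C the one-loop current for an ultrasoft gluon $q$ is \cite{CG,BCM}
\begin{equation}
if^{abc}\sum_{i\ne j}\T_i^b\T_j^c
\left(\frac{p_i^\mu}{p_i\cdot q}-\frac{p_j^\mu}{p_j\cdot q}\right)g_{ij},
\end{equation}
where $g_{ij}$ is invariant under rescalings of $p_i$ and $p_j$. The $(b,k)$
term is power suppressed, because $b$ and $k$ are parallel. For an outgoing
massive parton $I$, the function $g_{iI}$ is the same for incoming and outgoing
massless $i$ (Section 2.2 of \cite{BCM}), so $g_{kI}=g_{bI}$. The functions
$g_{ka}$ and $g_{ba}$ have opposite phases $e^{\pm i\pi\ep}$ and are otherwise
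equal \cite{CG}. Hence merging $b$ and $k$ into one incoming line changes the
current only by a term proportional to $i\,\mathrm{Im}\,g_{ba}$. Its
interference with the tree amplitude is again purely imaginary, and it cancels.

Thus Eq.~(\ref{bare}) holds through NNLO, and at N$^3$LO it can fail only in
case D. We write that failure as $a_s^3\sigma_BV(\ep)e^{3\ep L}$. It is
convenient to take moments also in $z_b$, so that $V$ is a Laurent series in
$\ep$ that depends on the moment $N_b$. We will not need to calculate it.

\paragraph{Renormalization.}
The anomalous dimension of the hard amplitude is \cite{BN}
\begin{equation}
\Gamma=-A\ln\frac{\mu^2}{-s}+2\gamma^a+\Gamma_S,\qquad
A=\sum_{j\ge1}a_s^jA_j,\qquad \Gamma_S=\sum_{j\ge1}a_s^j\Gamma_j .
\label{Gamma}
\end{equation}
Here $A$ is the light-like cusp anomalous dimension of parton $a$, with
$A_1=\T_a^2\equiv C$, and $\gamma^a$ is its collinear anomalous dimension. The
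color factor of the full $\ln\mu$ term is
$2\T_a\cdot\T_{\bar a}+(\T_3+\T_4)\cdot(\T_a+\T_{\bar a})=-2C$. The soft
anomalous dimension matrix $\Gamma_S$ therefore depends on $\mu$ only through
$a_s$. It is known at two loops \cite{Gamma2}.

The first two terms in Eq.~(\ref{Gamma}) are those of a color-singlet process.
Their poles cancel against the poles of $\hat I$ and of the mass-factorization
counterterms \cite{LMT}. Let $Z$ contain the remaining poles, so that
$dZ/d\ln\mu=-Z\Gamma_S$, and define $S=Z^\dagger\hat SZ=\sum_ja_s^jS^{(j)}$.
Mass factorization turns Eq.~(\ref{bare}) into $\tr[HS]\,\tilde I$, and
\begin{equation}
\partial_\ell S=2(\ep a_s+\beta)\,\partial_{a_s}S-\Gamma_S^\dagger S-S\,\Gamma_S .
\label{RGS}
\end{equation}
Only case A occurs through NNLO, and there we did not use the form of $H$.
Finiteness of the cross section then shows that $S$ is finite, as a matrix,
through two loops.

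We do not assume finiteness at three loops. There Eq.~(\ref{RGS}) says that
$(\partial_\ell-6\ep)S^{(3)}$ equals a finite expression built from lower
orders. Hence $S^{(3)}$ is a finite particular solution plus an
$\ell$-independent matrix, possibly singular, times $e^{6\ep\ell}$.

\paragraph{Case D.}
The mass-factorized cross section is now the finite product
$\tr[HS]\,\tilde I$, evaluated with the particular solution, plus
$a_s^3\sigma_B\,\Delta(L)$, where
\begin{equation}
\Delta(L)=V(\ep)\,e^{3\ep L}+U(\ep)\,e^{6\ep L}.
\end{equation}
The term $U$ comes from $S^{(3)}$ and involves no collinear emission. It is
therefore independent of $N_b$, and it vanishes unless $b=\bar a$.

The remainder $\Delta(L)$ must be finite for all $L$. In particular,
$\Delta(0)=V+U$ and $\Delta'(0)=3\ep V+6\ep U$ are finite, and so is
$\Delta'(0)-3\ep\Delta(0)=3\ep U$. Thus $U$ has at most a simple pole, with some
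residue $\rho/3$, and $V$ has the opposite pole. It follows that
\begin{equation}
\lim_{\ep\to0}\Delta(L)=\rho\,L\,\delta_{\bar ab}+r_{ab}(N_b),
\end{equation}
with $\rho$ independent of $N_b$. This establishes Eq.~(\ref{main}).

Pole cancellation between regions has been used before to determine
power-suppressed logarithms \cite{consistency}. Here it replaces the two-loop
splitting amplitudes and the one-loop triple-collinear amplitudes.

\subsection{The soft function}

At one loop, $a_s\hat S^{(1)}=-\sum_{i,j}\T_i\cdot\T_j\,I_{ij}$, where $I_{ij}$
is the phase-space integral of $p_i\cdot p_j/(p_i\cdot k\;p_j\cdot k)$ with
weight $e^{-n\cdot k}$. In this subsection the label $b$ denotes the Born line
along $p_b$. Define
\begin{equation}
k^+=n\cdot k,\qquad y=\frac{k_T}{k^+},\qquad y_i=\frac{p_{iT}}{p_i^+},\qquad
\kappa_i=\frac{m_i}{p_i^+},\qquad d_i=(y-y_i)^2+\kappa_i^2 .
\end{equation}
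Then $p_i\cdot k=p_i^+k^+d_i/2$, and the $k^+$ integral gives
\begin{equation}
I_{ij}=\frac{a_s}{2}(\mu^2e^{\gamma_E})^\ep\,\Gamma(-2\ep)
\int\frac{d^{2-2\ep}y}{\pi^{1-\ep}}\,
\frac{(y_i-y_j)^2+\kappa_i^2+\kappa_j^2}{d_i\,d_j}.
\end{equation}
For $j=b$ the fraction is replaced by $1/d_i$. The integral $I_{ab}$ is
scaleless. For $I=3,4$ let $\Lambda_I=\ln(\mu e^{\gamma_E}/\kappa_I)$, so that
$\Lambda_{3,4}=\ell+(\eta\pm\Delta y)/2$. With
$F=e^{-\ep\gamma_E}\Gamma(1-2\ep)\Gamma(1+\ep)=1+O(\ep^2)$, a single Feynman
parameter $x$ gives
\begin{align}
I_{II}&=-\frac{a_sF}{2\ep}\,e^{2\ep\Lambda_I},\qquad
I_{Ib}=-\frac{a_sF}{4\ep^2}\,e^{2\ep\Lambda_I},\nonumber\\
I_{Ia}&=\frac{a_sF}{4\ep^2}\,e^{2\ep(\Lambda_I-\eta)}
\Big[1+2\ep^2\,\Li\big(-p_T^2/m^2\big)+O(\ep^3)\Big],\nonumber\\
I_{34}&=-\frac{a_sF}{2\ep}\,e^{\ep(\Lambda_3+\Lambda_4)}\coth\chi\,
\Big[\chi-\frac{\ep}{2}\,G+O(\ep^2)\Big].
\end{align}
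For $I_{Ia}$ we set $\omega=p_T^2/m_T^2=1-e^{-\eta}$ and used
\begin{equation}
\int_0^1dx\,[x(1-\omega x)]^{-1-\ep}=-\frac1\ep+\eta
+\ep\Big[2\Li(\omega)+\frac{\eta^2}{2}\Big]+O(\ep^2),
\end{equation}
together with $\Li(\omega)+\eta^2/2=-\Li(-p_T^2/m^2)$. For $I_{34}$, the
substitution $x/(1-x)=e^{\theta-\delta}$ with
$\delta=\ln(\kappa_3/\kappa_4)=-\Delta y$ gives
\begin{equation}
G=\int_{-\infty}^{\infty}\frac{\sinh\chi\,d\theta}{\cosh\theta+\cosh\chi}\,
\ln\frac{\cosh\theta+\cosh\chi}{1+\cosh(\theta-\delta)} .
\end{equation}
At $\delta=\chi$ the integrand is odd, so $G=0$. The derivative with respect to
$\delta$ is a rational integral in $e^\theta$:
\begin{equation}
\partial_\delta G=-2\delta-\frac{2(\chi+\delta)}{e^{\chi+\delta}-1}
+\frac{2(\chi-\delta)}{e^{\chi-\delta}-1}.
\end{equation}
Integrating, we find
\begin{equation}
G=\chi^2-\Delta y^2+2\Li(1-e^{-2\chi})-2\Li(1-e^{-\chi-\Delta y})
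-2\Li(1-e^{-\chi+\Delta y}).
\end{equation}

Color conservation implies $\T_3\cdot\T_a=\T_4\cdot\T_b$ and
$\T_4\cdot\T_a=\T_3\cdot\T_b$, so the double poles cancel. The sum is
$\hat S^{(1)}=e^{2\ep\ell}[R/\ep+S_1+O(\ep)]$, and hence
$S^{(1)}=2R\,\ell+S_1$. With $\T_Q=\T_3+\T_4$,
\begin{align}
R&=C_F+\T_3\cdot\T_4\,\chi\coth\chi-\tfrac12\eta\,\T_Q^2
-\Delta y\,(\T_3-\T_4)\cdot\T_a ,\label{R}\\
S_1&=C_F\,\eta+\T_3\cdot\T_4\,(\chi\eta-\tfrac12G)\coth\chi
+\tfrac12\T_Q^2\,\Li\big(-p_T^2/m^2\big).\label{S1}
\end{align}
There are two checks. First, the known one-loop anomalous dimension is
$\Gamma_1=-R+i\pi(\T_Q^2/2+\T_3\cdot\T_4\coth\chi)$, in agreement with
Eq.~(\ref{RGS}). Second, $S_1$ is one half of the function $F_t^{(1)}$ of
transverse-momentum resummation \cite{CGT}. This is expected, since
$k_T^2\propto(k\cdot p_a)(k\cdot p_b)$ and the Born kinematics is symmetric
under $a\leftrightarrow b$, $3\leftrightarrow4$.

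We use the orthonormal color bases $(\mathbf1,\mathbf8)$ for $q\bar q$ and
$(\mathbf1,\mathbf8_S,\mathbf8_A)$ for $gg$. In both channels $H_0$ is
proportional to the projector onto a real vector $v$ \cite{AFNPY}. Set
$R_{\mathbf1}=C_F(1-\chi\coth\chi)$,
$R_{\mathbf8}=C_F+\chi\coth\chi/(2N_c)-N_c\eta/2$, $\nu=\sqrt{N_c^2-4}$, and
$\xi=\tanh(\Delta y/2)$. Then
\begin{align}
R_{q}&=\begin{pmatrix}R_{\mathbf1}&\sqrt{2C_F/N_c}\,\Delta y\\
\sqrt{2C_F/N_c}\,\Delta y&R_{\mathbf8}+\nu^2\Delta y/(2N_c)\end{pmatrix},&
v_q&=\begin{pmatrix}0\\1\end{pmatrix},\nonumber\\
R_{g}&=\begin{pmatrix}R_{\mathbf1}&0&\sqrt2\,\Delta y\\
0&R_{\mathbf8}&\nu\Delta y/2\\ \sqrt2\,\Delta y&\nu\Delta y/2&R_{\mathbf8}\end{pmatrix},&
v_g&=\begin{pmatrix}\sqrt2\\ \nu\\ N_c\xi\end{pmatrix},
\label{Rmat}
\end{align}
where the subscript is the flavor of $a$. For an antiquark,
$\Delta y\to-\Delta y$. In particular,
\begin{equation}
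\langle R\rangle_q=R_{\mathbf8}+\frac{N_c^2-4}{2N_c}\,\Delta y,\qquad
\langle R\rangle_g=\frac{2R_{\mathbf1}+(\nu^2+N_c^2\xi^2)R_{\mathbf8}
+N_c^3\,\xi\,\Delta y}{N_c^2-2+N_c^2\xi^2}.
\label{Rav}
\end{equation}

At higher orders Eq.~(\ref{RGS}) gives, with $S_j=S^{(j)}(0)$,
\begin{equation}
S^{(j)}(\ell)=S_j+\int_0^\ell d\ell'\sum_{i=0}^{j-1}
\Big[2i\,b_{j-1-i}S^{(i)}-\Gamma_{j-i}^\dagger S^{(i)}-S^{(i)}\Gamma_{j-i}\Big].
\label{rec}
\end{equation}

The constant $S_2$ needs no new loop integrals. Let $S^{\rm thr}(N,N_b)$ be the
soft function for the time-like vector $n=2(Np_b+N_bp_a)/s$. In the rest frame
of $n$ it is the usual threshold soft function, with the top velocities boosted
along the beam. Liu and Monni calculated it analytically at two loops for
arbitrary velocities \cite{LM}. For $N\gg N_b$ the analysis of Section 2.2
applies with an eikonal line $b$. Through two loops it expresses $S^{\rm thr}$
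as $S$ times a scalar collinear factor. For a color-singlet final state $S$ is
scaleless, so this factor is the singlet threshold soft function $S^{\rm sing}$.
Therefore, through two loops,
\begin{equation}
S=\lim_{N_b/N\to0}\,S^{\rm thr}(N,N_b)\big/S^{\rm sing}(NN_b).
\label{limit}
\end{equation}
We have not written out this limit of the lengthy expressions in \cite{LM}. The
constant $S_2$ enters the N$^3$LO plus distributions only in the coefficient of
$\D_0$.

\section{N$^3$LO corrections}

\subsection{Differential cross sections}

Write $\tr[HS]=\sigma_B\,w$, with $w=1+\sum_{j\ge1}a_s^jw_j$ and
$w_j=\sum_kw_{jk}L^k$. From Eq.~(\ref{rec}),
\begin{align}
w_{11}&=2\langle R\rangle,\qquad
w_{10}=\langle S_1\rangle+\frac{\tr H_1}{\sigma_B},\qquad
w_{22}=2\langle R^2\rangle+2b_0\langle R\rangle,\nonumber\\
w_{21}&=\langle RS_1+S_1R\rangle+2b_0\langle S_1\rangle
-\langle\Gamma_2+\Gamma_2^\dagger\rangle+\frac{2\,\tr[H_1R]}{\sigma_B},\nonumber\\
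w_{20}&=\langle S_2\rangle+\frac{\tr[H_1S_1+H_2]}{\sigma_B}.
\end{align}
The commutator terms generated by $\mathrm{Im}\,\Gamma_1$ drop out at this
order, because $H_0$ is real and symmetric.

The beam function satisfies \cite{beam1}
\begin{equation}
\partial_L\tilde I=(AL+\beta\,\partial_{a_s})\tilde I-\tilde I\otimes(P-B).
\label{RGI}
\end{equation}
Here $P$ is the DGLAP matrix, with $df/d\ln\mu^2=P\otimes f$, known at three
loops \cite{MVV}. The scalar $B$ is one half of the non-cusp anomalous dimension
of the beam function. It starts at $3C_Fa_s/4$ for quarks and at $b_0a_s$ for
gluons. We write $P-B=\sum_ja_s^jP_j$. Below, a product of kernels means a
convolution in $z_b$ and a matrix product in flavor, and the $(\bar a,b)$
element is understood.

Equation (\ref{RGI}) is solved by
$\tilde I=e^E\,(1+a_sK_1+a_s^2K_2+a_s^3K_3+\dots)$, where
\begin{align}
E={}&a_s\frac{C}{2}L^2+a_s^2\Big(\frac{A_2}{2}L^2+\frac{b_0C}{6}L^3\Big)
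\nonumber\\
&+a_s^3\Big(\frac{A_3}{2}L^2+\frac{2b_0A_2+b_1C}{6}L^3+\frac{b_0^2C}{12}L^4\Big),
\end{align}
and $K_j=k_j+\sum_{k\ge1}K_{jk}L^k$, with
\begin{align}
K_{11}&=-P_1,\qquad K_{21}=-P_2-k_1(P_1-b_0),\qquad
K_{22}=\tfrac12P_1(P_1-b_0),\nonumber\\
K_{31}&=-P_3-k_1(P_2-b_1)-k_2(P_1-2b_0),\nonumber\\
K_{32}&=\tfrac12\big[P_1(P_2-b_1)-K_{21}(P_1-2b_0)\big],\qquad
K_{33}=-\tfrac13K_{22}(P_1-2b_0).
\end{align}
The functions $k_j(z_b)$ are the coefficients of $\tilde I$ at $L=0$. We need
only $k_1$ \cite{beam1} and $k_2$ \cite{beam2}.

Now expand $e^Ew=1+\sum_ja_s^jg_j$. Then $g_1=CL^2/2+w_{11}L+w_{10}$ and
\begin{gather}
g_2=\frac{C^2}{8}L^4+g_{23}L^3+g_{22}L^2+w_{21}L+w_{20},\nonumber\\
g_{23}=\frac{C}{2}w_{11}+\frac{Cb_0}{6},\qquad
g_{22}=\frac{A_2}{2}+\frac C2w_{10}+w_{22}.
\end{gather}
The NNLO coefficient of $\tilde C_{ab}/\sigma_B$ is
$K_2+g_1K_1+g_2\,\delta_{\bar ab}\,\delta(1-z_b)$, including the $N$-independent
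term. The N$^3$LO coefficient is
\begin{equation}
\sum_{k=1}^5c_k(z_b)L^k+(g_3+\rho L)\,\delta_{\bar ab}\,\delta(1-z_b)
+\text{terms independent of }N,
\label{N3LO}
\end{equation}
where expanding $K_3+g_1K_2+g_2K_1$ gives
\begin{align}
c_5&=-\tfrac18C^2P_1,\nonumber\\
c_4&=\tfrac18C^2k_1-g_{23}P_1+\tfrac12CK_{22},\nonumber\\
c_3&=g_{23}k_1-g_{22}P_1+\tfrac12CK_{21}+w_{11}K_{22}+K_{33},\nonumber\\
c_2&=g_{22}k_1-w_{21}P_1+\tfrac12Ck_2+w_{11}K_{21}+w_{10}K_{22}+K_{32},\nonumber\\
c_1&=w_{21}k_1-w_{20}P_1+w_{11}k_2+w_{10}K_{21}+K_{31}.
\label{ck}
\end{align}
The terms $L^6,\dots,L^2$ of $g_3$ follow from $E$ and Eq.~(\ref{rec}) with
two-loop matrices. The three-loop matrix $\Gamma_3$ appears only in the term
linear in $L$, where it combines with $\rho$.

To return to momentum space, we expand in $\sigma$ the large-$N$ Mellin pair
\begin{equation}
e^{-\sigma L}\;\longleftrightarrow\;
\sigma(1-z_a)^{\sigma-1}\Big(1-\frac{\zeta_2}{2}\sigma^2+\frac{\zeta_3}{3}\sigma^3
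+\frac{\zeta_4}{16}\sigma^4+\dots\Big),
\end{equation}
in which the bracket is $e^{-\gamma_E\sigma}/\Gamma(1+\sigma)$. For $z_b<1$, the
N$^3$LO plus distributions in every channel are
\begin{align}
\frac{C_{ab}^{(3)}}{\sigma_B}={}&-5c_5\,\D_4+4c_4\,\D_3
+(30\zeta_2c_5-3c_3)\,\D_2+(2c_2-12\zeta_2c_4-40\zeta_3c_5)\,\D_1\nonumber\\
&+\Big(3\zeta_2c_3+8\zeta_3c_4-\frac{15}{2}\zeta_4c_5-c_1\Big)\D_0 .
\label{mom}
\end{align}
Table~\ref{tab2} lists the input for each term. For $b\ne\bar a$ the second term
of Eq.~(\ref{N3LO}) is absent, and Eq.~(\ref{mom}) is the complete set of plus
distributions.

\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c|c|c}
term & $\D_4$ & $\D_3$ & $\D_2$ & $\D_1$ & $\D_0$\\ \hline
additional input & $P_1$ & $k_1,\ R$ & $P_2,\ A_2,\ H_1,\ S_1$ &
$k_2,\ \Gamma_2$ & $P_3,\ H_2,\ S_2$
\end{tabular}
\caption{Quantities that first appear in each N$^3$LO coefficient of
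Eq.~(\ref{mom}).}
\label{tab2}
\end{table}

\subsection{The $qg$, $gq$, and $qq'$ channels}

We display the leading terms explicitly. The first label is the parton near
threshold, $z=z_b$, and $q'$ is any quark or antiquark other than $\bar q$.
Define $p_{qg}=z^2+(1-z)^2$ and $p_{gq}=[1+(1-z)^2]/z$. Then \cite{beam1}
\begin{align}
(P_1)_{qg}&=\tfrac14p_{qg},&
(k_1)_{qg}&=\tfrac14\Big[p_{qg}\ln\frac{1-z}{z}+2z(1-z)\Big],\nonumber\\
(P_1)_{gq}&=\tfrac12C_Fp_{gq},&
(k_1)_{gq}&=\tfrac12C_F\Big[p_{gq}\ln\frac{1-z}{z}+z\Big].
\end{align}
By Eq.~(\ref{ck}), the coefficient of $\D_3$ is
$\frac12C^2k_1+CP_1P_1-C(4\langle R\rangle+\frac53b_0)P_1$. Inserting the
standard convolutions of one-loop splitting functions \cite{beam2}, we obtain
\begin{align}
\frac{C^{(3)}_{qg}}{\sigma_B}={}&\frac{5}{32}C_F^2\,p_{qg}\,\D_4
+\bigg\{\frac{C_F^2}{8}\Big[3p_{qg}\ln\frac{1-z}{z}+(1-2z)\ln z
-\frac72+10z-8z^2\Big]\nonumber\\
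&+\frac{C_FC_A}{8}\Big[2p_{qg}\ln(1-z)+2(1+4z)\ln z+\frac{4}{3z}+1+8z
-\frac{31}{3}z^2\Big]\nonumber\\
&-C_F\Big(\langle R\rangle_q+\frac{b_0}{6}\Big)p_{qg}\bigg\}\D_3+\dots,
\label{qg}\\
\frac{C^{(3)}_{gq}}{\sigma_B}={}&\frac{5}{16}C_A^2C_F\,p_{gq}\,\D_4
+\bigg\{\frac{C_A^2C_F}{4}\Big[3p_{gq}\ln\frac{1-z}{z}-2(4+z)\ln z
-\frac{31}{3z}+8+2z+\frac43z^2\Big]\nonumber\\
&+\frac{C_AC_F^2}{4}\Big[2p_{gq}\ln(1-z)+(2-z)\ln z+2-\frac z2\Big]\nonumber\\
&-C_AC_F\Big(2\langle R\rangle_g+\frac43b_0\Big)p_{gq}\bigg\}\D_3+\dots,
\label{gq}\\
\frac{C^{(3)}_{qq'}}{\sigma_B}={}&\frac{C_F^2}{8}\,\Pi(z)\,\D_3+\dots,\qquad
\Pi(z)=2(1+z)\ln z+\frac{4}{3z}+1-z-\frac43z^2 .
\label{qq}
\end{align}
The dots stand for the lower terms of Eq.~(\ref{mom}). In the $qq'$ channels the
relevant elements of $P_1$ and $k_1$ vanish, so $w_{21}$ and $w_{20}$ drop out.
There, all N$^3$LO plus distributions follow from the one-loop hard function,
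Eqs.~(\ref{R}) and (\ref{S1}), and process-independent kernels.

\subsection{The color-singlet and soft-gluon limits}

If we remove the top-quark lines, then $S=1$. Our $\D_4$ and $\D_3$ coefficients
for $z_b<1$ then take the form of the color-singlet result in Eq.~(22) of
\cite{LMT}. That paper uses a slightly different definition of $x_{a,b}$, which
changes only $k_1$.

For $b=\bar a$ and large $L_b=\ln(N_be^{\gamma_E})$, we have $P_1\to-CL_b$ and
$k_1\to CL_b^2/2$. The leading logarithms of $c_5$, $c_4$, and $c_3$ become
$C^3L_b/8$, $5C^3L_b^2/16$, and $5C^3L_b^3/12$. These are the corresponding
terms of the soft-gluon exponential $\exp[a_sC(L+L_b)^2/2]$. At $L_b=L$ that
exponential gives the leading term $8C^3[\ln^5(1-z)/(1-z)]_+$ familiar from the
approximate N$^3$LO calculations \cite{NK15,NK14}. Equation (\ref{ck}) extends
the large-$N_b$ logarithms to exact functions of $N_b$.

\subsection{Top-quark forward-backward asymmetry}

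The function $\tilde I$ does not depend on $\Delta y$, and $\sigma_B$ is even in
$\Delta y$. To the accuracy of Eq.~(\ref{main}), the numerator of the
differential asymmetry is therefore
\begin{equation}
\tilde C_{ab}(\Delta y)-\tilde C_{ab}(-\Delta y)
=\sigma_B\big[w(\Delta y)-w(-\Delta y)\big]\,\tilde I_{\bar ab}(L,z_b).
\end{equation}
The factor in brackets depends neither on $b$ nor on $z_b$. A quark near
threshold thus transmits the asymmetry of $q\bar q$ annihilation to all the
channels $qb$, however much energy parton $b$ radiates. For a gluon near
threshold, charge conjugation makes $w$ even, so no N$^3$LO plus distribution in
the $gq$ channel is asymmetric.

For $N_c=3$, Eqs.~(\ref{Rav}) and (\ref{mom}) give the leading N$^3$LO terms
that are odd in $\Delta y$:
\begin{equation}
C_{qg}^{(3),\rm odd}=-\frac{10}{9}\,\sigma_B\,\Delta y\;p_{qg}(z_b)\,\D_3+\dots,
\qquad
C_{qq'}^{(3),\rm odd}=-\frac{5}{12}\,\sigma_B\,\Delta y\;\Pi(z_b)\,\D_2+\dots
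\end{equation}
The signs are reversed for an antiquark near threshold. These contributions are
absent from the soft-gluon calculations of the asymmetry in \cite{NK15,NK14}.

\section{Summary}

The N$^3$LO threshold corrections to $t\bar t$ differential cross sections have
been extended from the soft corner $z_a=z_b=1$ to the whole edge $z_a\to1$. The
other edge follows by interchanging the beams. The cross section factorizes
exactly through NNLO at leading power. At N$^3$LO, the reality of Born color
factors and the cancellation of poles confine any violation of factorization to
the terms $\delta(1-z_a)$ and $\D_0\,\delta(1-z_b)$, which we leave
undetermined.

All other N$^3$LO singular terms are given by Eqs.~(\ref{N3LO}) and (\ref{ck}),
with full color and exact dependence on $z_b$. They include all plus
distributions in the $qg$, $gq$, and $qq'$ channels, and the contributions of
these channels to the forward-backward asymmetry.

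\end{document}
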